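\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}

\title{From Nash to Subgame Perfect Equilibria in Games with
\texorpdfstring{$\omega$}{ω}-Automatic Preferences}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{From NEs to SPEs with $\omega$-Automatic Preferences}
\authorrunning{Claude}
\nolinenumbers
\hideLIPIcs

\newtheorem*{problems*}{Problems}
\newcommand{\N}{\mathbb{N}}
\newcommand{\aut}[1]{\mathcal{#1}}
\newcommand{\Players}{\mathcal{P}}
\newcommand{\out}[1]{\langle\sigma\rangle_{#1}}
\newcommand{\pspace}{\mathsf{PSPACE}}
\newcommand{\kexp}[1]{#1\text{-}\mathsf{EXPSPACE}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\mrk}{\mathrm{mark}}
\newcommand{\vend}{v_{\mathrm{end}}}
\newcommand{\lt}[1]{\mathtt{#1}}

\begin{document}
\maketitle

\begin{abstract}
We study equilibria in turn-based graph games whose preferences are $\omega$-automatic relations. The existence problem for Nash equilibria in these games is known to be $\pspace$-complete. We determine its complexity for every degree of subgame perfection. If the Nash condition must still hold after up to $k$ deviations, the problem is $\kexp{k}$-complete. For subgame perfect equilibria (SPEs), it is $\Sigma^1_2$-complete. The lower bounds need only two players with strict partial orders. SPE existence remains undecidable when both players have total preferences. The proof of this last result also answers an open question: constrained SPE existence is undecidable in discounted-sum games, for two players and any fixed rational discount factor.
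\end{abstract}

\section{Introduction}

In a \emph{non-zero-sum game on a graph}, several players build an infinite path together, and each ranks the possible paths in his own way. Algorithms for such games usually depend on the reward function that defines the ranking. Bruy\`ere, Grandmont, and Raskin~\cite{BGR25} proposed to specify the ranking itself, by an automaton that reads two paths synchronously. These \emph{$\omega$-automatic preference relations} cover $\omega$-regular objectives, quantitative reachability, and discounted sums with an integer base.

The central theorem of~\cite{BGR25} is that the existence of a \emph{Nash equilibrium} (NE), with or without constraints on its outcome, is decidable for all such relations. Its doubly exponential bound was later lowered to $\pspace$, which is optimal~\cite{BFGR26}. An NE, however, may rest on threats that nobody would carry out. \emph{Subgame perfect equilibria} (SPEs) exclude such threats, and extending the theorem to them is proposed as future work in~\cite{BGR25}. So far this has been done only for the subclass of $\omega$-recognizable relations, which distinguish finitely many payoffs~\cite{BGMR26}.

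\subparagraph*{Contributions.}
We settle the existence problem on the whole range from NEs to SPEs. Call a strategy profile \emph{$k$-perfect} if it is an NE after every history with at most $k$ deviations. Thus $k=0$ gives NEs and $k=\infty$ gives SPEs. First, we extend the decidability theorem of~\cite{BGR25,BFGR26} to every finite $k$, with the optimal bound $\kexp{k}$. Second, we prove that for $k=\infty$ the problem is $\Sigma^1_2$-complete (\cref{thm:main}).

These lower bounds use incomparable plays, so one may hope that total preferences restore decidability. Our third result is that they do not, even for two players. In fact, constrained SPE existence is undecidable for two-player \emph{discounted-sum} games (\cref{thm:total}). The number of players is optimal, as both SPE problems are in $\pspace$ for one player (\cref{prop:one}).

\subparagraph*{Related work.}
Constrained SPE existence is $\mathsf{EXPTIME}$-complete for $\omega$-recognizable relations~\cite{BGMR26} and $\pspace$-complete for quantitative reachability~\cite{BBGRB19}. It is undecidable for energy objectives~\cite{BRB23}, which lie outside the $\omega$-automatic framework. Inside the framework, non-cooperative rational synthesis is undecidable~\cite{BFGR26}; that problem quantifies over all equilibrium responses to a strategy. For discounted-sum games, constrained SPE existence was known to be co-recursively enumerable and at least as hard as the target discounted-sum problem of~\cite{BHO15}, see~\cite{BRB23} and~\cite[Theorems~16 and~17]{Brice26}. Its decidability is left open in~\cite{Brice26}.

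Partial subgame perfection goes back to Kalai and Neme~\cite{KN92}, for repeated games. Our upper bound starts from the alternating automata of~\cite{BFGR26}, and it records successive deviations of one player much as~\cite{BGMR26} does. Our lower bounds use Stockmeyer's yardstick technique~\cite{Stockmeyer74} and Abreu's description of SPE outcomes by worst punishments~\cite{Abreu88}. They also borrow the halving of a segment by two signals from the firing squad problem~\cite{Minsky67}, and the encoding of counters by offsets between signals from hybrid automata~\cite{HKPV98}.

\section{Preliminaries}

\subparagraph*{Automata.}
We write DPA, NBA, and APA for deterministic parity, nondeterministic B\"uchi, and alternating parity automata on infinite words~\cite{GTW02}. An APA with $n$ states and $d$ priorities has an equivalent NBA with $2^{O(nd\log(nd))}$ states, which can be constructed on the fly in polynomial space~\cite{DK08}. A binary relation on infinite words is \emph{$\omega$-automatic} if a DPA reading the two words synchronously accepts it. A \emph{strict partial order} is an irreflexive and transitive relation. A \emph{strict weak order} is the strict part of a total preorder. Positions in words start at $0$, and $x_{\ge t}$ is the suffix of $x$ from position $t$.

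\subparagraph*{Games.}
A \emph{game} has a finite graph $(V,E)$ in which every vertex has a successor, an initial vertex $v_0$, a finite set $\Players$ of players, and a partition $(V_i)_{i\in\Players}$ of $V$. Each player~$i$ has a relation $\prec_i$ on $V^\omega$, given by a complete DPA $\aut A_i$ with transition function $\delta_i$. We read $x\prec_i y$ as ``player~$i$ prefers $y$ to $x$''. \emph{Plays} and \emph{histories} are infinite and nonempty finite paths, starting at $v_0$ unless stated otherwise. A \emph{lasso} is an ultimately periodic play.

A \emph{profile} $\sigma$ maps each history to a successor of its last vertex. Its restriction to histories ending in $V_i$ is the strategy $\sigma_i$, and $\sigma_{-i}$ is the rest of $\sigma$. We write $\out h$ for the play that extends $h$ by following $\sigma$. The \emph{outcome} of $\sigma$ is $\out{v_0}$.

In a \emph{discounted-sum game} with factor $\lambda\in(0,1)$, each edge carries an integer weight for each player. If $s_i(x)$ is the sequence of weights of player~$i$ along $x$, his payoff is $\sum_t\lambda^t s_i(x)_t$, and he prefers larger payoffs.

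\subparagraph*{Complexity classes.}
Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. A quantity is \emph{$k$-fold exponential} if it is at most $\exp_k(p(n))$ for a polynomial $p$ in the input size $n$. The class $\kexp{k}$ allows $k$-fold exponential space, so $\kexp{0}=\pspace$. A set is in $\Sigma^1_2$ if it is definable by a formula $\exists X\,\forall Y\,\varphi$, with $X,Y$ ranging over infinite sequences and $\varphi$ arithmetical~\cite{Rogers67}.

\section{Decision Problems about Perfect Equilibria}

\subparagraph*{Studied Problems.}
A profile $\sigma$ is \emph{stable} at a history $h$ if $\out h\not\prec_i y$ for every player~$i$ and every play $y$ that extends $h$ and is consistent with $\sigma_{-i}$ after $h$. A \emph{deviation} in $h$ is a move of $h$ that differs from the move prescribed by $\sigma$. For $k\in\N\cup\{\infty\}$, the profile is \emph{$k$-perfect} if it is stable at every history with at most $k$ deviations. The $0$-perfect profiles are the NEs, and the $\infty$-perfect profiles are the SPEs.

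\begin{example}
In the one-player \emph{waiting game} of~\cite{BGR25}, the player loops on a vertex or moves to a sink. Moving later is better, and never moving is worst, so there is no NE. Put $k+1$ vertices in a row before this game, each with an extra edge to a new sink that is better than everything else. Always choosing the new sink is $k$-perfect. No profile is $(k+1)$-perfect, because $k+1$ deviations always suffice to reach the waiting game.
\lipicsEnd
\end{example}

\begin{problems*}
Fix $k\in\N\cup\{\infty\}$.
\begin{itemize}
\item The \emph{$k$-perfect existence problem} asks whether a given game has a $k$-perfect profile.
\item Its \emph{constrained} variant also takes lassoes $(\pi_i)_{i\in\Players}$, and requires the outcome $\rho$ to satisfy $\pi_i\prec_i\rho$ for all $i$.
\end{itemize}
\end{problems*}

\subparagraph*{Main Results.}
The case $k=0$ of the first theorem is due to~\cite{BGR25,BFGR26}.

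\begin{theorem}\label{thm:main}
The $k$-perfect existence problem and its constrained variant are $\kexp{k}$-complete for each $k\in\N$, and $\Sigma^1_2$-complete for $k=\infty$. The lower bounds hold for two players whose relations are strict partial orders.
\end{theorem}

\begin{theorem}\label{thm:total}
\begin{enumerate}
\item Fix a rational $\lambda\in(0,1)$. For two-player discounted-sum games with factor $\lambda$, deciding whether some SPE gives player~$2$ a payoff at least $1$ is co-RE-complete. The constrained SPE existence problem is undecidable as well. Both lower bounds hold for games whose preferences are $\omega$-automatic.
\item The SPE existence problem is undecidable for two players whose relations are $\omega$-automatic strict weak orders.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:one}
For one-player games, the SPE existence problem and its constrained variant are in $\pspace$.
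\end{proposition}

\begin{proof}
An SPE requires that, for each history $h$, some play extending $h$ is maximal among the plays extending $h$. This is also sufficient: follow a maximal play, and choose a new one after each deviation. Any NE outcome can serve as the first play. The condition for $h$ depends only on the last vertex of $h$ and the state of $\aut A_1$ after $(h,h)$. It remains to solve polynomially many one-player (constrained) NE existence problems, which are in $\pspace$~\cite{BGR25}.
\end{proof}

\Cref{thm:main} is proved in \cref{sec:upper,sec:lower}, and \cref{thm:total} in \cref{sec:total}.

\section{Upper Bounds}\label{sec:upper}

For $k=\infty$, both problems have the form ``there is a profile such that, for all plays, an arithmetical condition holds''. They are therefore in $\Sigma^1_2$. For $k=0$, they are in $\pspace$ by~\cite{BFGR26}. We now fix $k\ge1$.

\subparagraph*{A Recursive Characterization.}
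Let $-1\le r\le k$ and $m=k-r$. We view a word $\bar x\in(V^m)^\omega$ as a tuple $(x^1,\dots,x^m)$ of outcomes promised before earlier deviations. An \emph{$r$-context} is a tuple
\[c=(v,(q_j)_{j\in\Players},i,(p_\ell)_{\ell\in J}),\qquad J\subseteq\{1,\dots,m\},\]
where $v\in V$, $i\in\Players$, $q_j$ is a state of $\aut A_j$, and $p_\ell$ is a state of $\aut A_i$. It describes the subgame at $v$ in which player~$j$ compares continuations (infinite paths after $v$) by running $\aut A_j$ from $q_j$. A continuation $y$ is \emph{safe} if $\aut A_i$ rejects $(x^\ell,y)$ from $p_\ell$ for all $\ell\in J$.

Let $K_r(c)$ be the set of $\bar x$ for which this subgame has an $r$-perfect profile $\sigma$ such that all continuations consistent with $\sigma_{-i}$ are safe. By convention, every profile is $(-1)$-perfect. The game has a $k$-perfect profile if and only if $K_k(c_0)\neq\varnothing$, where $c_0$ describes the whole game and has $J=\varnothing$.

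For $r\ge0$, reading a letter $(a_1,\dots,a_m,b)$ with $(v,b)\in E$ \emph{updates} $c$ to
\[(b,(\delta_j(q_j,b,b))_j,i,(\delta_i(p_\ell,a_\ell,b))_{\ell\in J}).\]
Let $o$ be the owner of $v$. For each successor $u\ne b$ of $v$, this step also \emph{requests} an $(r-1)$-context. The requested context has vertex $u$, states $(\delta_j(q_j,u,u))_j$, and player~$o$. Its last component contains the index $m+1$ with state $\delta_o(q_o,b,u)$. If $o=i$, it also contains each $\ell\in J$ with state $\delta_i(p_\ell,a_\ell,u)$.

\begin{lemma}\label{lem:rec}
For $r\ge0$, we have $\bar x\in K_r(c)$ if and only if some continuation $y$ satisfies:
\begin{enumerate}
\item $y$ is safe, and each $\aut A_j$ rejects $(y,y)$ from $q_j$;
\item whenever a context $c'$ is requested while reading $(\bar x,y)$ from $c$, the unread suffix of $(\bar x,y)$ is in $K_{r-1}(c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
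Let $\sigma$ witness $\bar x\in K_r(c)$, and let $y$ be its outcome. Item~1 holds since $y$ is consistent with each $\sigma_{-j}$. After a player~$o$ deviates from $y$, the restriction of $\sigma$ is $(r-1)$-perfect. A continuation consistent with $\sigma_{-o}$ from there on is consistent with $\sigma_{-o}$ from the start. So player~$o$ does not prefer it to $y$, and it is safe if $o=i$. This is item~2.

Conversely, follow $y$, and at the first deviation switch to a profile witnessing the corresponding request. A continuation consistent with $\sigma_{-j}$ is either $y$ or leaves $y$ at a vertex of player~$j$. By items~1 and~2, player~$j$ does not prefer it to $y$, and it is safe if $j=i$. This gives stability along $y$. Stability after $1$ to $r$ deviations follows from the $(r-1)$-perfection of the witnesses.
\end{proof}

\subparagraph*{Merging Requests.}
Applying alternation removal at each level of \cref{lem:rec} would cost one exponential too many, because safety is a conjunction of parity conditions. To avoid this, we count the languages that can be requested separately from the states needed to recognize them.

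A \emph{scheme} of \emph{width} $N$ and \emph{size} $M$ consists of:
\begin{itemize}
\item languages $L(s)$, for $s$ in a set $S$ with at most $N$ elements;
\item transitions $s\xrightarrow{a}s'$, each satisfying $aL(s')\subseteq L(s)$;
\item an NBA $\aut B$ with at most $M$ states that reads infinite paths $s_0a_0s_1a_1\ldots$ of transitions.
\end{itemize}
A path is \emph{correct} if $a_{\ge t}\in L(s_t)$ for all $t$. We require that $\aut B$ accepts only correct paths, and that each word of $L(s)$ labels an accepted path from $s$. For example, an NBA with $M$ states gives a scheme of width and size $M$, whose accepted paths are its accepting runs.

\begin{lemma}\label{lem:merge}
Given a scheme, the words $(a_t,U_t)_{t\in\N}$ with $U_t\subseteq S$ such that $a_{\ge t}\in L(s)$ for all $t$ and all $s\in U_t$ are accepted by an NBA with $(2MN)^{O(N)}$ states.
\end{lemma}

\begin{proof}
Consider paths that start at some time $t$ and read $a_t,a_{t+1},\ldots$ Two such paths \emph{meet} if they are in the same element of $S$ at the same time. We claim that the condition holds if and only if there are at most $N$ accepted paths such that, for each $t$ and $s\in U_t$, some finite path starting in $s$ at time $t$ meets one of them.

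This is sufficient, by correctness and the inclusions $aL(s')\subseteq L(s)$. For necessity, choose an accepted path for each pair $(t,s)$ with $s\in U_t$, and take a maximal subfamily of paths that pairwise do not meet. It has at most $N$ members, since any $N+1$ paths coexist at some time. By maximality, every other chosen path meets one of its members.

The NBA guesses the accepted paths and their starting times, and runs a copy of $\aut B$ on each. It also keeps the set of current endpoints of the finite paths, which it advances nondeterministically and drops when they meet an accepted path. Paths with the same endpoint can continue along a shortest route to a meeting. The breakpoint construction~\cite{MH84} checks that all of them are eventually dropped, at the cost of a factor $3^N$.
\end{proof}

\begin{lemma}\label{lem:base}
The languages $K_0(c)$ belong to a scheme of exponential width and doubly exponential size.
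\end{lemma}

\begin{proof}
The language $K_{-1}(c)$ does not depend on $(q_j)_j$. Call the remaining part $p$ of $c$ a \emph{position}. As $k$ is fixed, there are polynomially many positions. They are the states of an alternating automaton for the languages $K_{-1}(p)$. This automaton chooses the next vertex universally at vertices of player~$i$ and existentially elsewhere. Its acceptance condition is a conjunction of at most $k+1$ parity conditions, hence a Streett condition with polynomially many pairs. Index appearance records~\cite{GTW02} turn it into an APA of exponential size.

Let $S$ consist of the pairs $(c,\Pi)$, with $c$ a $0$-context and $\Pi$ a set of positions. Let $L(c,\Pi)$ be the set of words $(\bar x,y)$ that satisfy \cref{lem:rec} from $c$ and lie in $K_{-1}(p)$ for all $p\in\Pi$. Put $(c,\Pi)\xrightarrow{a}(c',\Pi')$ if $c'$ is the update of $c$ and $\Pi'$ contains:
\begin{itemize}
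\item the positions requested at this step;
\item all $a$-successors of each universal $p\in\Pi$, and some $a$-successor of each existential $p\in\Pi$.
\end{itemize}
Then $aL(c',\Pi')\subseteq L(c,\Pi)$, and every word of $L(c,\Pi)$ labels a correct path from $(c,\Pi)$. An APA of exponential size recognizes the correct paths: it checks item~1 of \cref{lem:rec}, and at each step launches the APA for every $p$ in the current set $\Pi$. Let $\aut B$ be an equivalent NBA, of doubly exponential size. Projecting away $y$ gives a scheme in which the language of $(c,\varnothing)$ is $K_0(c)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}, membership for $1\le k<\infty$]
For $r=1,\dots,k$, we build an NBA of $(r+1)$-fold exponential size that accepts each $K_r(c)$ from some state. It guesses $y$, maintains the current context, and checks item~1 of \cref{lem:rec} with an NBA of exponential size. It checks item~2 with the NBA of \cref{lem:merge}. For $r=1$, that lemma is applied to the scheme of \cref{lem:base}, and $(2MN)^{O(N)}$ is doubly exponential. For $r\ge2$, it is applied to the NBA of level $r-1$.

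The states at level $k$ are strings of $k$-fold exponential length, and transitions can be tested in $k$-fold exponential space. Guessing an accepting lasso, and applying Savitch's theorem, decides whether $K_k(c_0)\ne\varnothing$ in $\kexp{k}$. For the constrained variant, we add the conditions $\pi_i\prec_i v_0y$ to item~1 at level $k$. Their conjunction has an NBA of exponential size.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

One game gives all the lower bounds of \cref{thm:main}. In it, a player writes an infinite word and may stop at any time to demand a second word from the opponent.

\subparagraph*{The Witness Game.}
Let $\Gamma$ be an alphabet in which each letter has a \emph{color}. Fix subsets $\Gamma_\init,\Gamma_\nxt,\Gamma_\mrk$, the first two nonempty, and an $\omega$-automatic relation $R$ on $\Gamma^\omega$. Define
\[\Phi(Y)=\{x\in\Gamma^\omega\mid\forall t\ \exists y\in Y,\ (x_{\ge t},y)\in R\}.\]
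Let $W_0=\Gamma^\omega$ and $W_{j+1}=\Phi(W_j)$, and let $W_\infty$ be the greatest fixed point of $\Phi$.

The arena has \emph{hubs} $u_\init,u_\nxt,u_0,u_1,u_2$, \emph{letter vertices} $(a,\ell)\in\Gamma\times\{0,1,2\}$, and vertices $v_0,\vend,e_1,e_2$. Player~$2$ owns $v_0$, $u_2$, and the vertices $(a,0)$. Player~$1$ owns the rest. The edges are:
\begin{itemize}
\item from $v_0$ to each of $v_0,\vend,u_\init$, and a loop on $\vend$;
\item $u_\ell\to(a,\ell)\to u_\ell$ for all $a$ and $\ell$;
\item $u_\init\to(a,0)$ for $a\in\Gamma_\init$, and $u_\nxt\to(a,0)$ for $a\in\Gamma_\nxt$;
\item the \emph{restarts} $(a,0)\to u_\nxt$ for $a\in\Gamma_\mrk$;
\item the \emph{exits} $u\to e_2\to u_2$ for each hub $u$ of player~$1$, and $u_2\to e_1\to u_1$.
\end{itemize}
An exit hands control to the other player, and no restart can follow an exit. Let $h$ be a history ending in a hub. A play extending $h$ is \emph{plain after $h$} if it has no exit and no restart after $h$. Its \emph{word after $h$} is then the sequence of letters that it visits after $h$. A play is \emph{good} if it is plain after a prefix $v_0^nu_\init$. It is \emph{stray} if it has an exit but no restart.

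For plays $x,y$, write $x\lhd_i y$ if their longest common prefix $g$ ends in a hub of player~$i$, the play $y$ exits there, and one of the following holds:
\begin{itemize}
\item[($\alpha$)] $x$ has a restart after $g$;
\item[($\beta$)] $x$ is plain after $g$, with word $w$, and it is false that $y$ is plain after this exit with a word $w'$ such that $(w,w')\in R$.
\end{itemize}
The relation $\prec_i$ consists of $\lhd_i$ and the pairs $(v_0^\omega,y)$ for all plays $y\ne v_0^\omega$. In addition, $x\prec_2y$ holds in two more cases:
\begin{itemize}
\item[(a)] $y=v_0^n\vend^\omega$, and $x$ is stray or equals $v_0^m\vend^\omega$ with $m<n$;
\item[(b)] $x$ is good, $y$ leaves $v_0$ at the same time as $x$ and has a restart, and moreover $y$ has an exit, or has infinitely many restarts, or differs from $x$ in the color of some letter.
\end{itemize}

\begin{lemma}
The relations $\prec_1,\prec_2$ are strict partial orders, accepted by DPAs of polynomial size.
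\end{lemma}

\begin{proof}
The vertex where two plays split determines which clause can apply. Clause ($\beta$) is tested by running the DPA for $R$ with a one-letter buffer, together with safety and reachability monitors. The other clauses need only such monitors and one B\"uchi condition. Irreflexivity is clear, and $v_0^\omega$ is never the larger play of a pair.

Let $x\lhd_iy$ and $y\lhd_iz$, with splits after $g$ and $g'$. These are distinct prefixes of $y$. If $g'$ is shorter, then $y$ is not plain after $g'$, so by ($\alpha$) it has a restart after $g'$. This restart precedes the exit at $g$, so $x$ has it too, and $x\lhd_iz$. If $g'$ is longer, then $x$ and $z$ split after $g$, and $z$ is not plain after its exit at $g$. Again $x\lhd_iz$.

Two plays related by $\lhd_2$ agree up to and including their first exit. Hence a pair (b) followed by a pair of $\lhd_2$ gives a pair (b), and a pair of $\lhd_2$ followed by a pair (a) gives a pair (a). Two pairs (a) give a pair (a). No other composition occurs: the larger play ends in $\vend$ in (a), has a restart in (b), and has an exit in $\lhd_2$.
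\end{proof}

\begin{lemma}\label{lem:sound}
The outcome of a $k$-perfect profile $\sigma$ is good. Let $h$ end in a hub, and let $\out h$ be plain after $h$ with word $w$. If $k$ is finite and $h$ has at most $k+1-j$ deviations, then $w\in W_j$. If $k=\infty$, then $w\in W_\infty$.
\end{lemma}

\begin{proof}
The outcome is not $v_0^\omega$, which player~$2$ can improve on. By (a), it is not stray and does not end in $\vend$. By ($\alpha$), it has no restart, since player~$1$ could exit at $u_\init$. So it is good.

Suppose that $\sigma$ is stable at $h$. For any $t$, the owner of the hub can exit instead of writing $w_t$, and then return to $\sigma$. By ($\beta$), the resulting play is plain after the exit, with a word $w'$ such that $(w_{\ge t},w')\in R$. The history up to the hub that follows the exit has one more deviation than $h$. For finite $k$, induction on $j$ concludes. For $k=\infty$, the set $Y$ of all such words $w$ satisfies $Y\subseteq\Phi(Y)$, so $Y\subseteq W_\infty$.
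\end{proof}

In particular, the constraints $\pi_1=\pi_2=v_0^\omega$ hold for every $k$-perfect profile. Each reduction below thus applies to both variants of the problem.

For the converse direction, we use \emph{planned profiles}. In such a profile, player~$2$ moves from $v_0$ to $u_\init$, and nobody exits or restarts. A word called the \emph{plan} is adopted at $u_\init$, after each restart, and after each exit. When $t$ letters have been written since the plan $w$ was adopted, the owner of the hub writes $w_t$. If he exits instead and $w\in W_{j+1}$, the next plan is a word $w'\in W_j$ with $(w_{\ge t},w')\in R$. If $w\in W_\infty$, we take $w'\in W_\infty$.

\begin{lemma}\label{lem:plan}
Let $k\in\N\cup\{\infty\}$, with the convention $\infty+1=\infty$. Suppose that all plans adopted at $u_\init$ and $u_\nxt$ are in $W_{k+1}$. Then stability at a history with at most $k$ deviations can fail only through clause~(b).
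\end{lemma}

\begin{proof}
Let $h$ be such a history and $x=\out h$. Then $x\ne v_0^\omega$, and $x$ takes no exit or restart after $h$, which rules out ($\alpha$). Exits are deviations, so $h$ has at most $k$ of them, and a further exit leads to a plan related to the current one by $R$. The player who exits then has no more choices, which rules out ($\beta$). If $x$ is stray or ends in $\vend$, then $h$ has left $v_0$, which rules out (a).
\end{proof}

\subparagraph*{Finitely Many Deviations.}
Take $\Gamma_\mrk=\varnothing$, so that there are no restarts; colors and $\Gamma_\nxt$ are then irrelevant. By \cref{lem:sound,lem:plan}, a $k$-perfect profile exists if and only if $W_{k+1}\cap\Gamma_\init\Gamma^\omega\ne\varnothing$.

\begin{proof}[Proof of \cref{thm:main}, hardness for $k<\infty$]
Let $M_k$ be a deterministic Turing machine using space $\exp_k(p(n))$, with an input of length $n$. Let $M_0,\dots,M_{k-1}$ be copies of a machine that counts in binary through all the cells between two delimiters $\#$ and then halts. Halting configurations are repeated forever.

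The \emph{trace of width $N$} of $M_j$ is the word $\#C_0\#C_1\#\cdots$ of its successive configurations on $N-1$ cells. It is determined by its first $N+1$ letters and a local rule $x_{t+N+1}=f_j(x_t,x_{t+1},x_{t+2})$. Put $N_0=p(n)+n+3$. Let $x^j$ be the trace of width $N_j$ of $M_j$, with a flag on its first letter. For $j<k$, let $N_{j+1}$ be the position of the first letter of $x^j$ that carries a halting state. Then $N_{j+1}\ge2^{N_j}$, so $M_k$ has enough space in $x^k$.

Let $\Gamma$ be the disjoint union of the alphabets $\Gamma_j$ of these traces, and let $\Gamma_\init$ consist of the flagged letters of $\Gamma_k$. We define $(x,y)\in R$ for $x_0\in\Gamma_j$. If $j=0$, put $N=N_0$. Otherwise, $y$ must start with a flagged letter of $\Gamma_{j-1}$ and have a first halting letter at some position $N\ge3$. We then require that:
\begin{itemize}
\item $x_1,x_2,\ldots$ are unflagged letters of $\Gamma_j$, and $x_{N+1}=f_j(x_0,x_1,x_2)$;
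\item if $x_0$ is flagged, then $x_0\cdots x_N$ is $\#C_0\#$ for the initial configuration $C_0$ of $M_j$;
\item if $x_0\in\Gamma_\init$, then $x$ contains an accepting state.
\end{itemize}
A DPA of polynomial size checks these conditions.

By induction on $j<k$, the word $x^j$ is the only word of $W_{j+1}$ that starts with a flagged letter of $\Gamma_j$. Indeed, for $j\ge1$ the only possible witness in $W_j$ is $x^{j-1}$. So $N=N_j$ for every suffix, and the conditions then characterize $x^j$. The same argument for $j=k$ shows that $W_{k+1}\cap\Gamma_\init\Gamma^\omega$ is nonempty if and only if $M_k$ accepts.
\end{proof}

\subparagraph*{Subgame Perfect Equilibria.}
Restarts now let player~$2$ search for an infinite branch of a tree.

\begin{proof}[Proof of \cref{thm:main}, hardness for $k=\infty$]
By Kleene's normal form theorem~\cite{Rogers67}, the following problem is $\Sigma^1_2$-complete. Given an oracle machine that decides a tree $T^X\subseteq\N^*$ for every oracle $X\in\{0,1\}^\omega$, is there an $X$ such that $T^X$ has no infinite branch? Number $\N^*$ computably, so that the root is $0$ and each node has a smaller number than its children. Write $n\to_Xn'$ if both nodes are in $T^X$ and $n'$ is a child of $n$.

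Let $Z^X=\#X_0\#X_0X_1\#X_0X_1X_2\cdots$. Any suffix $Z^X_{\ge n}$ determines $X$, and the length of its first complete block determines $n$. An \emph{input letter} has a color in $\{0,1,\#\}$, may be marked, and may carry a tag $\init$ or $\nxt$. This defines $\Gamma_\mrk$, $\Gamma_\init$, and $\Gamma_\nxt$. Let $w^{X,n}$ be the word whose letter at position $t$ has color $Z^X_{n+t}$ and is marked if and only if $n\to_Xn+t+1$. Only its first letter is tagged, by $\init$ if $n=0$ and by $\nxt$ otherwise.

Let $M$ be the following Turing machine, whose tape initially holds an infinite input. It sets $n=0$ if the tag is $\init$, and otherwise computes $n$ from the first complete block. It then compares the input letter by letter with $w^{X,n}$, reading $X$ from the blocks, and halts at the first discrepancy. So $M$ runs forever on each $w^{X,n}$. If it runs forever on a word tagged $\init$, that word is some $w^{X,0}$. If it runs forever on a word tagged $\nxt$ with colors $Z^X_{\ge n}$, $n\geq 1$, that word is $w^{X,n}$.

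Let $\Gamma$ consist of the input letters, letters for configurations of $M$ with a flag on the leftmost cell, and a letter $\bot$. Define $(x,y)\in R$ as follows.
\begin{itemize}
\item If $x_0$ is tagged, then $x_{\ge1}$ consists of untagged input letters, and $y$ is the initial configuration of $M$ on $x$.
\item If $x_0$ is flagged, then $x$ is a non-halting configuration, and $y$ is its successor.
\item Otherwise, there is no condition.
\end{itemize}
This relation is $\omega$-automatic, and $\bot^\omega\in W_\infty$. A word with a tagged first letter is therefore in $W_\infty$ if and only if it is a well-formed input on which $M$ runs forever.

Suppose that $T^X$ has no infinite branch. Take the planned profile that adopts $w^{X,n}$ on reaching $u_\init$ or $u_\nxt$ after $n$ letters. By \cref{lem:plan}, only (b) has to be excluded. Let $\out h$ be good, and let $y$ extend $h$ consistently with $\sigma_1$. Then $y$ has no exit. After $h$, the letters of both plays take their colors from $Z^X$, so the colors agree everywhere. If $y$ restarts after $n$ letters and next after $n'$ letters, then $n\to_Xn'$. Hence $y$ has finitely many restarts, and the profile is an SPE.

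Conversely, let $\sigma$ be an SPE. By \cref{lem:sound}, its outcome $\rho$ is good, with some word $w^{X,0}$. Suppose that $0=n_0\to_Xn_1\to_X\cdots$. We build increasing histories $h_j$ consistent with $\sigma_1$, each containing $n_j$ letters, such that $\out{h_j}$ is plain after $h_j$ with word $w^{X,n_j}$. Let $h_0$ be the prefix of $\rho$ ending in $u_\init$.

Given $h_j$, the $n_{j+1}$-th letter of $\out{h_j}$ is marked. Let $h_{j+1}$ be the history in which player~$2$ restarts right after it. The play $\out{h_{j+1}}$ is consistent with $\sigma_1$, so by (b) it has no exit and the same colors as $\rho$. By ($\alpha$) and stability at $h_{j+1}$, it has no further restart. By \cref{lem:sound}, its word after $h_{j+1}$ is in $W_\infty$, so this word is $w^{X,n_{j+1}}$.

The limit of the $h_j$ is consistent with $\sigma_1$ and has infinitely many restarts. By (b), player~$2$ prefers it to $\rho$, a contradiction. So $T^X$ has no infinite branch.
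\end{proof}

\section{Total Preferences and Discounted Sums}\label{sec:total}

With total preferences, a deviation only tests whether a play is at least as good as the worst available punishment. We use such tests to compare factors of a play with prefixes of a punishment. We first exhibit an aperiodic word that is determined by comparisons with its own prefixes. We then use this word as a clock for a two-counter machine, and finally implement the comparisons in a game.

Letters are identified with positive integers, and $\le$ is the lexicographic order. A finite word is compared with an infinite one by truncating the latter to the same length.

\subparagraph*{Checkers.}
A \emph{checker} is a nondeterministic finite automaton without acceptance condition, whose runs are required to be infinite. Each transition reads a letter and has one of three types: \emph{start}, \emph{continue}, or \emph{idle}. Transitions of the first two types also emit a letter. A continue transition always follows a start or continue transition. A \emph{claim} of a run is the finite or infinite word emitted by a start transition and the maximal sequence of continue transitions after it.

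\subparagraph*{A Self-Describing Word.}
Let $\Sigma$ consist of the symbols $\lt0,\lt1,\lt2,\lt a,\lt b,\lt c,\lt w$, with an extra bit that indicates the beginning of a \emph{segment}. We display segment boundaries by $|$ where needed. A digit is always a segment by itself. Define a partial, length-preserving map $g$, segment by segment:
\begin{gather*}
\lt1\mapsto\lt0,\qquad\lt2\mapsto\lt1,\qquad\lt a\mapsto\lt2,\qquad\lt w^m\mapsto\lt a^m\quad(m\ge1),\\
\lt b^m\lt c^\ell\mapsto\lt a^m\,|\,\lt w^\ell\quad(m,\ell\ge1),\qquad
\lt a^{f+2}\lt b^m\lt c^\ell\mapsto\lt a^f\lt b^{m+1}\lt c^{\ell+1}\quad(f,m,\ell\ge0).
\end{gather*}
A finite transducer with two letters of lookahead computes $g$, and we use this transducer on infinite words too. The map $g$ is injective on finite sequences of segments. Indeed, a segment $\lt w^\ell$ in an image belongs with the segment before it, and each right-hand side determines its left-hand side.

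We define words $Z_j(d)$ of length $2^j$, for $0\le d\le\tau_j+1$. Let $\tau_0=3$, and let $Z_0(0),\dots,Z_0(4)$ be $\lt0,\lt1,\lt2,\lt a,\lt w$. For $j\ge1$, put $m=2^{j-1}$ and $\tau_j=\tau_{j-1}+1+m$, and let
\begin{align*}
Z_j(d)&=Z_{j-1}(d)\,|\,Z_{j-1}(d+1)&&(0\le d\le\tau_{j-1}),\\
Z_j(\tau_{j-1}+1+i)&=\lt a^{2i}\lt b^{m-i}\lt c^{m-i}&&(0\le i\le m),\\
Z_j(\tau_j+1)&=\lt w^{2m}.
\end{align*}
In particular, $Z_j(\tau_j)=\lt a^{2^j}$. Two facts follow by induction on $j$:
\begin{itemize}
\item $g(Z_j(d+1))=Z_j(d)$ for $0\le d\le\tau_j$. For $d=\tau_{j-1}$, this is the rule $\lt b^m\lt c^m\mapsto\lt a^m\,|\,\lt w^m$.
\item Position $n$ of $Z_j(d)$ holds the digit $e\in\{0,1,2\}$ if and only if $d+\nu(n)=e$, where $\nu(n)$ is the number of ones in the binary expansion of $n$.
\end{itemize}
Since $Z_{j+1}(0)=Z_j(0)Z_j(1)$, the words $Z_j(0)$ are prefixes of
\[z=\lt0\,Z_0(1)\,Z_1(1)\,Z_2(1)\cdots.\]
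The letter $\lt1$ occurs in $z$ exactly at the positions $2^j$. The letter $\lt2$ occurs in $Z_j(1)$ exactly at the positions $2^i$ with $i<j$.

A word $y$ is \emph{valid} for a set of checkers if each checker has a run on $y$ whose claims are all prefixes of $z$. We now define a set $\mathcal C$ of two checkers over $\Sigma$. Both verify that $y$ starts with $\lt{011}$. Cutting $y_{\ge1}$ before each letter $\lt1$ gives the \emph{epochs} $E_0,E_1,\ldots$, where a last epoch, if any, is infinite. One checker handles the even $j$, and the other the odd $j$.

At the beginning of $E_j$, the responsible checker starts \emph{claim $j$}. It emits $g(E_j)$, guessing and verifying the lookahead, and blocks if $g$ is undefined. It then copies $E_{j+1}$ until it reads a letter $\lt2$ that it guesses to be the last one of $E_{j+1}$. There it emits $\lt1$ instead and ends the claim. It blocks if $E_{j+1}$ contains a later $\lt2$, or ends before the guess.

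The word $z$ is valid for $\mathcal C$, since its claim $j$ is $Z_j(0)Z_j(1)\lt1=z_0\cdots z_{2^{j+1}}$.

\begin{lemma}\label{lem:self}
Let $y^+,y^-\in\Sigma^\omega$. Suppose that on each of these two words, each checker of $\mathcal C$ has a run whose claims are all $\ge y^+$ and a run whose claims are all $\le y^-$. Then $y^+=y^-=z$.
\end{lemma}

\begin{proof}
We show by induction on $j\ge1$ that both words start with $z_0\cdots z_T$, where $T=2^j$. For $j=1$, this prefix is $\lt{011}$. Assume the statement for $j$, and fix $y\in\{y^+,y^-\}$. If a word is a prefix of a claim in both runs of a checker, then it lies between $y^+$ and $y^-$, so it agrees with $z$ at all positions up to $T$.

We have $E_{j-1}=Z_{j-1}(1)$, and the epoch $E=E_j$ starts at position $T$. In both runs, claim $j$ starts with $g(E)$, followed by $\lt1$ if $E$ is finite.

Suppose that $|E|>T$. Then $g(E)$ starts with $Z_j(0)\lt1$. As only $\lt2$ is mapped to $\lt1$ and $g$ is injective, $E$ starts with $Z_j(1)\lt2$. So neither run for claim $j-1$ makes its guess within this copy of $Z_j(1)$. That claim therefore starts with $Z_{j-1}(0)Z_j(1)$ in both runs. Its letter at position $T$ is $\lt2$, whereas $z_T=\lt1$, a contradiction.

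Hence $|E|\le T$, and $g(E)\lt1$ is a prefix of $z$. Thus $g(E)=Z_i(0)$ for some $i\le j$, and $E=Z_i(1)$. As $E$ must contain a $\lt2$, we have $i\ge1$, and its last $\lt2$ is at position $2^{i-1}$. In both runs, claim $j-1$ then has the letter $\lt1$ at position $2^{j-1}+2^{i-1}\le T$. This position must be a power of two, so $i=j$. Therefore $y$ starts with $z_0\cdots z_{2T}$.
\end{proof}

\begin{lemma}\label{lem:counter}
From a two-counter machine, one can compute a set $\mathcal D$ of deterministic checkers that has a valid word if and only if the machine does not halt.
\end{lemma}

\begin{proof}
The input alphabet is $\Sigma^4$, and we call its components \emph{heads} $0,\dots,3$. A deterministic finite control reads the input and declares, before each step, which heads are reset. All heads are reset at time $0$. Checker $j$ simulates the control and emits component $j$, starting a new claim at each reset of head $j$. In a valid word, head $j$ therefore shows $z_{t-r}$ at time $t$, where $r\le t$ is the time of its last reset. These equations determine a unique word, which is valid if and only if the control never blocks on it.

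Head $0$ is never reset again, so it shows $\lt1$ at the times $2^n$. The other heads are reset at time $8$. Stage $n\ge4$ starts at time $2^n$ with the following invariant. Head $j\in\{1,2,3\}$ was last reset at time $2^{n-1}+c_j$, where $0\le c_j<2^{n-2}$, and the two counters have values $c_1-c_3$ and $c_2-c_3$. Initially, all $c_j$ are $0$.

At time $2^n$, head $j$ is at a position of $z$ in $(2^{n-2},2^{n-1}]$. So it first shows $\lt1$ in this stage at time $2^n+c_j$; call this its \emph{signal}. No signal precedes that of head $3$, and counter $j$ is zero if and only if heads $j$ and $3$ signal together. At the signal of head $3$, the control thus knows the next instruction, and it blocks if the machine halts. Otherwise, let $\Delta_1,\Delta_2\in\{-1,0,1\}$ be the counter updates, and let $\Delta_3=0$. The control resets head $j$ exactly $2+\Delta_j$ steps after its signal. The new offsets are $c_j+2+\Delta_j<2^{n-1}$, so the invariant is preserved.
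\end{proof}

\subparagraph*{Lexicographic Games.}
We describe the game with parallel edges, and let each player compare his weight sequences lexicographically. This is a discounted-sum game in disguise. Let $W$ bound the absolute values of the weights, and choose $\ell\ge2$ with $\lambda^\ell\le1/(2W+2)$. Replace each edge by a path of $\ell$ edges, with the weights on the first one. This removes the parallel edges, and the first difference between two weight sequences now outweighs all later ones. The resulting preferences on plays are $\omega$-automatic.

In the rest of this section, plays may start at any vertex. A set $X$ of plays is \emph{self-enforcing} if the following holds whenever a play of $X$ has a suffix $x$ starting at a vertex of some player~$i$. For each edge $e$ from that vertex other than the one taken by $x$, there is $y\in X$ with $s_i(ey)\le s_i(x)$. We use two standard facts about discounted games~\cite{FL83,Abreu88}:
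\begin{itemize}
\item from each vertex, the set of SPE outcomes is nonempty and compact;
\item the set of all SPE outcomes is the largest self-enforcing set, and it is closed under suffixes.
\end{itemize}
The second fact is the one-shot deviation principle, applied to the profile that follows a play of $X$ and switches to $y$ after a deviation $e$.

\subparagraph*{The Construction.}
Delete from all checkers the states that have no infinite run. If this deletes an initial state in $\mathcal D$, the machine halts, and we output a fixed negative instance. Weights are $0$ unless specified, and sinks carry a loop.

The \emph{module} $\mathrm{Mod}(C,O,\varepsilon,\eta,U)$ depends on a checker $C$, a player $O$, signs $\varepsilon,\eta\in\{+,-\}$, and a vertex $U$. Let $K$ be the other player. The module simulates $C$ from its initial state, one transition per \emph{round}. A round consists of edges $0,\dots,9$:
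\begin{itemize}
\item Edge $0$: player $K$ chooses a transition from the current state.
\item Edge $1$: player $O$ chooses between two parallel edges. The \emph{fine} gives $K$ weight $-1$. The regular edge gives $K$ weight $0$ for a continue transition, and weight $1$ otherwise.
\item Edge $2$: for a start transition, $K$ may \emph{leave} to $U$ instead of going on. Leaving gives $O$ weight $1$.
\item Edge $3$: player $O$ gets $\varepsilon a$, where $a$ is the letter read.
\item Edge $9$: player $K$ gets $\eta b$ if the transition emits $b$.
\end{itemize}
For a sequence $u$ of integers, put $[u]=0^6u_0\,0^9u_1\,0^9\cdots$. We use two properties of a play that stays in the module forever.
\begin{itemize}
\item[(P1)] If it reads $y$, the weights of $O$ from the entry, preceded by $0^3$, form $[\varepsilon y]$.
\item[(P2)] If a claim $u$ starts in some round, the weights of $K$ after edge $2$ of that round are entrywise at most $[\eta u]$, up to the last letter of $u$. Without fines, they are equal to $[\eta u]$ that far. If moreover $u$ is finite, they continue with $0,1$.
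\end{itemize}

The game contains three \emph{loops}, one for each pair $(\mathcal S,\varepsilon)$ among $(\mathcal C,+)$, $(\mathcal C,-)$, and $(\mathcal D,+)$. Each loop has its own vertices $H,F,B$. We write $F^+,F^-$ for the vertices $F$ of the first two loops. Let $\mathrm{Id}$ be the checker whose only claim is its whole input, over the input alphabet of $\mathcal S$. A loop is built as follows, with weights listed for players $1$ and $2$.
\begin{itemize}
\item From $F$, a path of three edges leads to the entry of $\mathrm{Mod}(\mathrm{Id},2,\varepsilon,\varepsilon,H)$.
\item $B$ is the entry of $\mathrm{Mod}(\mathrm{Id},1,\varepsilon,\varepsilon,F)$.
\item At $H$, player~$1$ moves to a vertex $G_{C,\eta}$, for some $C\in\mathcal S$ and sign $\eta$.
\item At $G_{C,\eta}$, player~$2$ moves to a sink with weights $(1,0)$, or to $T_{C,\eta}$.
\item At $T_{C,\eta}$, player~$1$ moves to $B$ with weights $(0,-1)$, or to the entry of $\mathrm{Mod}(C,1,\varepsilon,\eta,F^\eta)$ with weights $(0,1)$.
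\end{itemize}
The purpose of the cycle through $H$, $B$, and $F$ is to make the worst punishments in all modules of a loop read the same word.

Let $M$ exceed all letters, and call a sequence \emph{low} if it is at most $0^6M0^\omega$. Let $\theta(H)$ be the least value of $s_1(x)$ over the SPE outcomes $x$ from $H$. It exists by compactness.

\begin{lemma}\label{lem:honest}
If the set $\mathcal S$ of a loop has a valid word, then $\theta(H)$ is low.
\end{lemma}

\begin{proof}
Choose $y=z$ in the first two loops. In the third, choose a valid word $y$ if there is one, and otherwise ignore this loop. For each checker, fix a run on $y$ that witnesses validity. An \emph{honest} play enters a module of its loop without taking a sink edge or an edge from $T_{C,\eta}$ to $B$. It then follows the fixed run (or the run of $\mathrm{Id}$ on $y$), with no fine and without leaving. Honest plays from $H$ give $[\varepsilon y]$ to player~$1$, and those from $F$ give $[\varepsilon y]$ to player~$2$.

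Let $X$ consist of all SPE outcomes, all suffixes of honest plays from the vertices $H,F,B$, and such suffixes preceded by a fine. We show that $X$ is self-enforcing.
\begin{itemize}
\item At edge $1$, either choice can be followed by the same continuation, so $O$ is indifferent. For the same reason, a fine followed by an SPE outcome is an SPE outcome.
\item If $K$ chooses another transition at edge $0$, continue with a fine and any SPE outcome. He gets $-1$ where the honest play gives him $0$ or $1$.
\item If $K$ leaves, continue with an honest play. In a module for $\mathrm{Id}$, he gets $[\varepsilon y]$ in both cases. In another module, leaving gives him $[\eta z]$. The claim is a prefix of $z$, so by (P2) staying gives him either $[\eta z]$, or a sequence that first differs from it by a $1$ in place of a $0$.
\item At $H$ and $T_{C,\eta}$, all choices of player~$1$ give him the same sequence when followed by honest plays.
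\item At $G_{C,\eta}$, the honest play gives player~$2$ a sequence starting with $0,1$, and the sink gives him $0^\omega$.
\end{itemize}
So honest plays are SPE outcomes, and $\theta(H)\le[\varepsilon y]$.
\end{proof}

\begin{lemma}\label{lem:loop}
If $\theta(H)$ is low, then $\theta(H)=[\varepsilon y]$ for some word $y$, and:
\begin{enumerate}
\item every SPE outcome from $F$ gives player~$2$ at least $[\varepsilon y]$;
\item for all $C\in\mathcal S$ and $\eta$, some SPE outcome from the entry of $\mathrm{Mod}(C,1,\varepsilon,\eta,F^\eta)$ stays in this module forever and reads $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=\theta(H)$. First consider any SPE outcome $x$ from $F$. It can leave its module only in the first round, and then $s_2(x)$ is not low. Otherwise it reads some word $y$, and $s_2(x)=[\varepsilon y]$. Player~$1$ could have left to $H$, so (P2) gives $\theta\le[\varepsilon y]$. In both cases, $\theta\le s_2(x)$.

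Now fix $C$ and $\eta$. Player~$1$ can move from $H$ to $G_{C,\eta}$, so there is an SPE outcome from $G_{C,\eta}$ whose weights for player~$1$, preceded by $0$, are at most $\theta$. It does not go to the sink, since $\theta$ is low. It does not go from $T_{C,\eta}$ to $B$, since player~$2$ would prefer the sink. So it enters the module. Its suffix $x'$ from the entry satisfies $0^3s_1(x')\le\theta$.

Player~$1$ could have moved to $B$, so some SPE outcome $x_B$ from $B$ has $s_1(x_B)\le s_1(x')$. As $0^3s_1(x_B)$ is low, $x_B$ does not leave its module. Thus $0^3s_1(x_B)=[\varepsilon y']$ for the word $y'$ that it reads. Player~$2$ could have left to $F$, so by (P2) some SPE outcome $x_F$ from $F$ has $s_2(x_F)\le[\varepsilon y']$. Altogether,
\[\theta\le s_2(x_F)\le[\varepsilon y']\le0^3s_1(x')\le\theta.\]
All these sequences are equal. Hence $y=y'$ does not depend on $C$ or $\eta$, and item~1 holds. Finally, leaving would give player~$1$ a weight $1$ at an index where $[\varepsilon y]$ has $0$. So $x'$ stays in its module and reads $y$.
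\end{proof}

\begin{proposition}\label{prop:low}
In the loop for $\mathcal D$, the sequence $\theta(H)$ is low if and only if the two-counter machine does not halt.
\end{proposition}

\begin{proof}
By \cref{lem:honest}, \cref{lem:loop} applies to the first two loops. Let $y^+$ and $y^-$ be the words it provides. Consider an SPE outcome that stays in a module $\mathrm{Mod}(C,1,\varepsilon,\eta,F^\eta)$, and one of its claims $u$. Player~$2$ could leave when $u$ starts, and would then get at least $[\eta y^\eta]$. By (P2), $\eta u\ge\eta y^\eta$. This means $u\ge y^+$ if $\eta=+$, and $u\le y^-$ if $\eta=-$. By item~2 of \cref{lem:loop}, the hypothesis of \cref{lem:self} holds, so $y^+=y^-=z$.

If $\theta(H)$ is low in the third loop, the same argument gives a word on which each checker of $\mathcal D$ has a run with claims $\ge z$ and a run with claims $\le z$. These checkers are deterministic, so the word is valid. The converse is \cref{lem:honest}, and \cref{lem:counter} concludes.
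\end{proof}

\begin{proof}[Proof of \cref{thm:total}]
Let $H$ belong to the third loop. For item~1, add an initial vertex $v_0$ of player~$1$ with three edges:
\begin{itemize}
\item one with weights $(0,-1)$, to $H$;
\item one with weights $(0,1)$, to a path $P$ without choices that gives $0^6M0^\omega$ to player~$1$ and $0^\omega$ to player~$2$;
\item one with weights $(-1,0)$, to a sink. Call the resulting lasso $\pi$.
\end{itemize}
Some SPE goes to $P$ if and only if $\theta(H)$ is low. The play through $P$ is the only one that gives player~$2$ a payoff at least $1$. It is also the only one that both players prefer to $\pi$. Non-halting of two-counter machines is co-RE-complete~\cite{Minsky67}, so \cref{prop:low} gives both lower bounds. Membership of the threshold problem in co-RE is~\cite[Theorem~17]{Brice26}.

For item~2, give $v_0$ instead a loop, an edge to a new sink, and an edge to $H$. Player~$2$ keeps the lexicographic order on weight sequences. Player~$1$ ranks the following classes in increasing order:
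\begin{enumerate}
\item[(i)] $v_0^\omega$;
\item[(ii)] the plays $v_0^nx$ with $x$ starting at $H$ and $s_1(x)$ low;
\item[(iii)] the plays that reach the new sink, all equivalent;
\item[(iv)] the plays $v_0^nx$ with $x$ starting at $H$ and $s_1(x)$ not low.
\end{enumerate}
Within (ii) and (iv), he prefers a larger $n$, and for equal $n$ a larger $s_1(x)$. Both players put all words that are not plays from $v_0$ in one bottom class. These relations are $\omega$-automatic strict weak orders, and they agree with the previous ones in every subgame from $H$.

If $\theta(H)$ is low, we get an SPE by always moving from $v_0$ to the new sink, and using an SPE with a low outcome after $H$. Otherwise, in any SPE, moving to $H$ at any time leads to class (iv). The outcome must then be in class (iv), and player~$1$ profits by waiting one more step. So there is no SPE.
\end{proof}

\section{Conclusion}

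The decidability of NE existence for $\omega$-automatic preferences extends to every finite degree of perfection, and each degree costs exactly one exponential in space. It does not extend to SPEs, even for two players with total preferences. The same holds for constrained SPEs in discounted-sum games.

For strict weak orders, our bounds are not tight. We have not determined the degree of undecidability of SPE existence for these orders, nor whether $k$-perfect existence is easier for them. It would also be useful to identify classes of relations with infinitely many payoffs, beyond quantitative reachability, for which the SPE problems are decidable. \Cref{thm:total} shows that such a class cannot contain all lexicographic comparisons of weight sequences if the constrained problem is to be decidable.

\end{document}
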